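\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\begin{document}

\title{The inducibility of cycles within a factor of $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A conjecture of Pippenger and Golumbic, recently confirmed for all sufficiently large $k$,
bounds the number of induced cycles of length $k\ge 5$ in an $n$-vertex graph by $n^k/(k^k-k)$.
We establish the bound $\frac43\,n^k/k^k$ for every $k\ge 5$,
improving the bound $2n^k/k^k$ of Kr\'al', Norin and Volec.
\end{abstract}

\section{Introduction}
\label{s:intro}

The problem of maximizing the number of induced copies of a fixed graph
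was introduced by Pippenger and Golumbic~\cite{PG} in 1975.
For a $k$-vertex graph $H$, let $i(H,n)$ be the largest number of induced copies of $H$
in an $n$-vertex graph, divided by $\binom nk$.
These numbers do not increase with $n$, and their limit $\ind(H)$ is the \emph{inducibility} of $H$.
Iterated balanced blow-ups of $H$ show that $\ind(H)\ge k!/(k^k-k)$,
and they are expected to be optimal for cycles of length at least five.

\begin{conj}[Pippenger and Golumbic~\cite{PG}]
\label{conj:main}
If $k\ge 5$, then $\ind(C_k)=\frac{k!}{k^k-k}$.
\end{conj}

Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} proved the conjecture for $k=5$.
The case $k=6$ is due to Brandt, Lidick\'y and Pfender; see~\cite{Brandt} and the account in~\cite{BGLLPS}.
Two recent preprints~\cite{Long1,Long2} prove the conjecture for all sufficiently large $k$.

For general $k$, the known upper bounds have the form $\ind(C_k)\le c\cdot k!/k^k$.
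The value $c=2e$ from~\cite{PG} was lowered to $128e/81$ by Hefetz and Tyomkyn~\cite{HT},
to $e$ by Pfender and Phillips (as reported in~\cite{KNV}),
and to $2$ by Kr\'al', Norin and Volec~\cite{KNV}.
As far as we know, no smaller value has been shown to work for all $k$.
We prove the following.

\begin{thm}
\label{t:main}
If $k\ge 7$, then the number of induced cycles of length $k$ in an $n$-vertex graph is at most $\frac43\,n^k/k^k$.
\end{thm}

Taking blow-ups shows that an $n$-vertex graph has at most $\ind(C_k)\,n^k/k!$ induced copies of $C_k$.
Hence, the bound of Theorem~\ref{t:main} also holds for $k=5$ and $k=6$ by the results quoted above, and
\[
\frac{k!}{k^k-k}\le\ind(C_k)\le\frac43\cdot\frac{k!}{k^k}\qquad\text{for every $k\ge 5$.}
\]
This falls short of Conjecture~\ref{conj:main}, and we do not settle any new case of it.
What is new is the bound for the lengths not covered by the exact results.
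None of those results is used in the proof of Theorem~\ref{t:main}.

We build on the method of~\cite{KNV}: a cycle is generated one vertex at a time,
and the resulting estimate is split into contributions of individual vertices.
The loss in~\cite{KNV} comes from the \emph{twins} of the first vertex,
that is, the vertices that can replace it on the cycle,
which are counted as candidates for the second or the third vertex.
We bias these two choices against vertices whose neighborhood is close to that of the first vertex.
The slack in the estimates for the other steps pays for the bias,
and its effect is measured by exchanging the first vertex with a random twin.

\section{Proof of Theorem~\ref{t:main}}

Let $k\ge 7$, and let $G$ be a graph on a set $V$ of $n$ vertices that has $M\ge 1$ induced cycles of length $k$.
We write $\rho=Mk^k/n^k$ and aim to show that $\rho\le 4/3$.
Logarithms are natural, and $N(v)$ is the neighborhood of a vertex $v$.
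We rescale the counting measure so that $V$ has size $k$: for $X\subseteq V$, let
\[
\sz{X}=\frac kn\,|X|\qquad\text{and}\qquad\int_X f(y)\,dy=\frac kn\sum_{y\in X}f(y).
\]

The argument uses the constants
\[
\lambda_0=0.45,\quad \lambda_1=0.62,\quad \lambda_2=0.83,\quad
\lambda_3=\cdots=\lambda_{k-4}=1,\quad \lambda_{k-3}=\mu=1.3,
\]
and the following non-decreasing functions on $[0,\infty)$:
\[
g(z)=\begin{cases}ze^{1-z}&\text{if $z\le 1$,}\\ 1&\text{if $z\ge 1$,}\end{cases}
\qquad
h(z)=\begin{cases}0&\text{if $z\le 1$,}\\ z-1-\log z&\text{if $z\ge 1$,}\end{cases}
\]
and $\varphi(s)=g(\lambda_2s)\,g(s)\,g(\mu s)^2$.
For all $a,\lambda>0$, we have the identity
\begin{equation}
\log a=\lambda a-1-\log\lambda+\log g(\lambda a)-h(\lambda a),
\label{e:log}
\end{equation}
in which the last two terms are non-positive. We also need the estimates
\begin{equation}
g(z)\le\sqrt{ez/2}\qquad\text{and}\qquad\varphi(s)\le\min\{1,\,1.185\,s\}.
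\label{e:phi}
\end{equation}
The first holds since $g(z)/\sqrt z$ is largest at $z=1/2$.
For the second, if $0<s\le 1/\mu$, then
\[
\frac{\varphi(s)}{s}=0.83\cdot 1.3^2\,s^3e^{4-4.43s}\le 0.83\cdot 1.3^2\left(\frac{3}{4.43}\right)^3e<1.185.
\]
Beyond this range $\varphi(s)/s$ decreases,
as it equals $0.83\,se^{2-1.83s}$ on $[1/\mu,1]$ and $g(0.83s)/s$ on $[1,\infty)$.

We now define the biases. For adjacent vertices $u,v$ and a vertex $z$, let
\begin{align*}
p(u,v,z)&=\varphi\bigl(\sz{N(u)\setminus(N(v)\cup N(z))}\bigr), &
Z(u,v)&=\int_{N(v)\setminus N(u)}p(u,v,z)\,dz,\\
q(u,v)&=g\bigl(\lambda_1Z(u,v)\bigr), &
Y(u)&=\int_{N(u)}q(u,y)\,dy.
\end{align*}
Both $p$ and $q$ take values in $[0,1]$.
If $s=\sz{N(u)\setminus N(v)}$ and $s'=\sz{N(v)\setminus N(u)}$, then $Z(u,v)\le 1.185\,ss'$ by~\eqref{e:phi}.
Since $1.185\,\lambda_1=0.7347<2/e$, the first part of~\eqref{e:phi} gives $q(u,v)\le\sqrt{ss'}$, and so
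\begin{equation}
q(u,v)\le\frac{\sz{N(u)\setminus N(v)}+\sz{N(v)\setminus N(u)}}{2}.
\label{e:q}
\end{equation}

A $k$-tuple $D=(v_0,\ldots,v_{k-1})$ is \emph{good} if $v_0v_1\cdots v_{k-1}$ is an induced cycle;
indices are taken in $\mathbb Z_k$. There are $2kM$ good tuples.
With respect to $D$, the \emph{type} of a vertex $y$ is $S(y)=\{i:y\in N(v_i)\}$,
and the set of \emph{twins} of $v_i$ is
\[
T_i=\bigl\{y: S(y)\setminus\{i\}=\{i-1,i+1\}\bigr\}.
\]
The set $T_i$ is determined by the vertices $v_j$ with $j\ne i$.
It consists precisely of the vertices whose substitution for $v_i$ yields a good tuple, including $v_i$ itself.
For $2\le m\le k-3$, let $A_m=N(v_m)\setminus(N(v_0)\cup\cdots\cup N(v_{m-1}))$.
The \emph{weight} of $D$ is the positive number
\[
w(D)=\frac1k\left(\frac kn\right)^{k}\cdot\frac{q(v_0,v_1)}{Y(v_0)}\cdot\frac{p(v_0,v_1,v_2)}{Z(v_0,v_1)}
\cdot\prod_{m=2}^{k-3}\frac1{\sz{A_m}}\cdot\frac1{\sz{T_{k-1}}}.
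\]
The next lemma is a biased version of \cite[Lemma~2]{KNV}.

\begin{lem}
\label{l:sum}
The weights of the good tuples add up to at most $1$.
\end{lem}

\begin{proof}
Choose $v_0\in V$ uniformly.
Choose $v_1\in N(v_0)$ with probability proportional to $q(v_0,v_1)$,
and $v_2\in N(v_1)\setminus N(v_0)$ with probability proportional to $p(v_0,v_1,v_2)$.
Then choose $v_{m+1}\in A_m$ uniformly for $m=2,\ldots,k-3$, and finally $v_{k-1}\in T_{k-1}$ uniformly.
Stop if some choice is impossible.
A good tuple $D$ is the outcome with probability $w(D)$.
\end{proof}

From now on, $D$ is a uniformly random good tuple.
Its distribution is invariant under rotations and reflections of the indices.
We write $v=v_0$, $T=T_0$, $t=\sz{T}$, $T^+=T\cap N(v)$ and $T^-=T\setminus N(v)$.
We also set
\[
a_m=\sz{\{y: 0\in S(y)\text{ and }1,\ldots,m\notin S(y)\}}\qquad\text{for $0\le m\le k-3$,}
\]
and
\[
L=\lambda_0\int_{T^+}q(v,x)\,dx+\lambda_1\int_{T^-}p(v,v_1,x)\,dx.
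\]
The quantity $L$ measures how much the twins of $v$ still count in the second and third steps.

\begin{lem}
\label{l:linear}
We have
\begin{align*}
\log\rho\le 1.246-k
&+\E\left[\sum_{m=0}^{k-3}\lambda_ma_m+(\mu-\lambda_0)\sz{T^+}+(\mu-\lambda_1)\sz{T^-}\right]\\
&+\E\bigl[L-2h(\mu t)\bigr].
\end{align*}
\end{lem}

\begin{proof}
Lemma~\ref{l:sum} and the AM--GM inequality give $2kM\exp(\E\log w(D))\le 1$.
Observe that $p(v_0,v_1,v_2)=\varphi(a_2)$,
and that $\sz{A_m}$ has the same distribution as $a_m$ by the reflection $i\mapsto m-i$.
Writing $t'=\sz{T_{k-1}}$, we obtain
\begin{equation}
\log\rho\le\E\left[\log\frac{Y(v)}2+\log\frac{Z(v,v_1)}{q(v,v_1)}
-\log\varphi(a_2)+\sum_{m=2}^{k-3}\log a_m+\log t'\right].
\label{e:AG}
\end{equation}
By~\eqref{e:log} and the definition of $q$,
\begin{align*}
\log\frac{Y(v)}2&\le\lambda_0Y(v)-1-\log(2\lambda_0),\\
\log\frac{Z(v,v_1)}{q(v,v_1)}&\le\lambda_1Z(v,v_1)-1-\log\lambda_1.
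\end{align*}
Next, note that $a_2\ge a_3\ge\cdots\ge a_{k-3}\ge t'$ and $k-3>3$.
As $g$ and $h$ are non-decreasing,
\[
g(\lambda_2a_2)\,g(a_3)\,g(\mu a_{k-3})\,g(\mu t')\le\varphi(a_2)
\qquad\text{and}\qquad h(\mu a_{k-3})\ge h(\mu t').
\]
Applying~\eqref{e:log} to each $a_m$ with $\lambda=\lambda_m$ and to $t'$ with $\lambda=\mu$,
we see that the last three terms in~\eqref{e:AG} add up to at most
\[
\sum_{m=2}^{k-3}\lambda_ma_m+\mu t'-(k-3)-\log(\lambda_2\mu^2)-2h(\mu t').
\]
Since $p,q\le 1$, we also have
\[
\lambda_0Y(v)+\lambda_1Z(v,v_1)\le
\lambda_0\bigl(a_0-\sz{T^+}\bigr)+\lambda_1\bigl(\sz{N(v_1)\setminus N(v)}-\sz{T^-}\bigr)+L.
\]
Here $\sz{N(v_1)\setminus N(v)}$ is distributed as $a_1$, and $t'$ is distributed as $t=\sz{T^+}+\sz{T^-}$.
The lemma follows because $2\lambda_0\lambda_1\lambda_2\mu^2>0.7827>e^{-0.246}$.
\end{proof}

We next bound the last expectation in Lemma~\ref{l:linear} by charging it to the vertices of $G$.
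Call a set $R\subseteq\mathbb Z_k\setminus\{0\}$ \emph{remote} if it contains neither $1$ nor $-1$, and let
\[
\theta(R)=\begin{cases}
1&\text{if $R$ is one of $\emptyset$, $\{2\}$, $\{-2\}$, $\{1,2\}$, $\{-1,-2\}$,}\\
1/2&\text{if $R$ is $\{1\}$ or $\{-1\}$,}\\
0&\text{otherwise.}
\end{cases}
\]
For $S\subseteq\mathbb Z_k$ and $R=S\setminus\{0\}$,
the \emph{charge} $c(S)$ is zero if $R=\{-1,1\}$, and otherwise it is given by the following table.
\[
\begin{array}{c|cc}
&\text{$R$ remote}&\text{$R$ not remote}\\ \hline
0\in S&0.575\,(1-\theta(R))&0.4\,(1-\theta(R))\\
0\notin S&0.66\,\theta(R)&0.4\,\theta(R)
\end{array}
\]

\begin{lem}
\label{l:twins}
We have $\displaystyle\E\bigl[L-2h(\mu t)\bigr]\le 0.09+\E\int_Vc(S(y))\,dy$.
\end{lem}

\begin{proof}
Given $D$, choose a vertex $x\in T$ uniformly at random.
Conditioned on $v_1,\ldots,v_{k-1}$, the vertices $v$ and $x$ are independent and uniform in $T$,
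so they can be exchanged.
Let $\ell=\lambda_0q(v,x)$ if $x\in T^+$, and $\ell=\lambda_1p(v,v_1,x)$ if $x\in T^-$.
Then $L=t\,\E[\ell\mid D]$.
Put $\beta=\sz{T^+}/t$, $\tau=8/9$ and $r=\max\{t-\tau,0\}$.
Since $t\le\tau+r$ and $\E[\ell\mid D]\le\lambda_0\beta+\lambda_1(1-\beta)$,
\begin{equation}
\E L\le\tau\,\E\ell+\E\bigl[r\,(0.62-0.17\beta)\bigr].
\label{e:L}
\end{equation}

For a vertex $y$, let $R(y)=S(y)\setminus\{0\}$; this set depends only on $y$ and $v_1,\ldots,v_{k-1}$.
Let $V_1$ be the set of vertices $y\notin T$ with $R(y)$ remote, and let $V_2=V\setminus(T\cup V_1)$.
For $i=1,2$, define
\[
J_i=\int_{V_i\cap N(v)}\bigl(1-\theta(R(y))\bigr)\,dy
\qquad\text{and}\qquad
K_i=\int_{V_i\setminus N(x)}\theta(R(y))\,dy.
\]
Note that $J_1$ and $J_2$ do not depend on $x$, and that
\begin{equation}
\sz{(V_i\cap N(v))\setminus N(x)}\le J_i+K_i.
\label{e:JK}
\end{equation}

Consider first the event $x\in T^-$.
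By the reflection $i\mapsto-i$, we may replace $p(v,v_1,x)$
by the average of $p(v,v_1,x)$ and $p(v,v_{-1},x)$ without changing $\E\ell$.
Every vertex of $T$ is adjacent to both $v_1$ and $v_{-1}$, and every vertex of $V_2$ to at least one of them.
So, by~\eqref{e:phi} and~\eqref{e:JK}, this average is at most
\[
\min\left\{1,\;1.185\left(J_1+K_1+\frac{J_2+K_2}{2}\right)\right\}.
\]
As $\tau\lambda_1<0.552$ and $1.185\,\tau\lambda_1<0.66$, the product of this bound with $\tau\lambda_1$ is at most
\begin{equation}
0.552\min\{1,\,1.185J_1\}+0.4J_2+0.66K_1+0.4K_2.
\label{e:minus}
\end{equation}

Now consider the event $x\in T^+$, which is symmetric in $v$ and $x$.
We use~\eqref{e:q} and split both set differences into their parts inside and outside $T$.
Exchanging $v$ and $x$ in two of the four resulting terms,
we see that the expectation of $q(v,x)$ on this event is at most that of
\[
\sz{(T\cap N(x))\setminus N(v)}+\sz{N(v)\setminus(T\cup N(x))}.
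\]
The first term is at most $\sz{T^-}=t(1-\beta)$, and the second is bounded by~\eqref{e:JK}.
The product of their sum with $\tau\lambda_0=0.4$ is therefore at most
\begin{equation}
0.4\,t(1-\beta)+0.4J_1+0.4J_2+0.66K_1+0.4K_2.
\label{e:plus}
\end{equation}

Given $D$, the two events have probabilities $1-\beta$ and $\beta$.
Combining \eqref{e:L}, \eqref{e:minus} and \eqref{e:plus} with $0.4\,t\le 0.36+0.4\,r$, we get
\begin{equation}
\E L\le\E\bigl[f(\beta,J_1)+r\,(0.62+0.23\beta-0.4\beta^2)+0.4J_2+0.66K_1+0.4K_2\bigr],
\label{e:L2}
\end{equation}
where
\[
f(\beta,J)=0.552\,(1-\beta)\min\{1,\,1.185J\}+0.4\,\beta J+0.36\,\beta(1-\beta).
\]

We claim that $f(\beta,J)\le 0.09+0.575J$ for all $\beta\in[0,1]$ and $J\ge 0$.
The function $f$ is affine in $J$ on $[0,1/1.185]$, and its slope is at most $0.4$ after that.
Thus, it is enough to check the two ends of this interval.
Indeed, $f(\beta,0)\le 0.09$ and
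\[
f(\beta,1/1.185)\le 0.552+0.146\,\beta-0.36\,\beta^2<0.567<0.09+\frac{0.575}{1.185}.
\]

The coefficient of $r$ in~\eqref{e:L2} is less than $0.66$, and we claim that $0.66\,r\le 2h(\mu t)$.
This is clear for $t\le\tau$.
For $t\ge\tau$ we have $\mu t>1$, and the convex function $2h(\mu t)-0.66\,(t-\tau)$ is smallest at $t=2/1.94$.
Its value there is
\[
0.66\cdot\frac89-2\log\frac{2.6}{1.94}>0.5866-0.5857>0.
\]

The two claims turn~\eqref{e:L2} into
\[
\E\bigl[L-2h(\mu t)\bigr]\le 0.09+\E\bigl[0.575J_1+0.4J_2+0.66K_1+0.4K_2\bigr].
\]
Finally, the expectations of $K_1$ and $K_2$ do not change when $x$ is replaced by $v$ in their definition.
After this replacement, the expression in the last pair of brackets equals $\int_Vc(S(y))\,dy$.
\end{proof}

Both lemmas involve only the sizes of sets of vertices with prescribed types, so we can combine them.
For $S\subseteq\mathbb Z_k$, let $b(S)$ be the sum of $\lambda_m$ over all $m\in\{0,\ldots,k-3\}$
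such that $0\in S$ and $1,\ldots,m\notin S$.
Let $b'(S)$ be $\mu-\lambda_0=0.85$ if $S=\{-1,0,1\}$, $\mu-\lambda_1=0.68$ if $S=\{-1,1\}$, and zero otherwise.
Define the \emph{contribution} of $S$ as
\[
\Gamma(S)=\sum_{i\in\mathbb Z_k}\bigl(b(S-i)+b'(S-i)+c(S-i)\bigr).
\]
Lemmas~\ref{l:linear} and~\ref{l:twins}, the invariance under rotations and the equality $\sz{V}=k$ give
\begin{equation}
\log\rho\le 1.336-k+\frac1k\,\E\int_V\Gamma(S(y))\,dy\le 1.336-k+\max_S\Gamma(S).
\label{e:final}
\end{equation}

\begin{lem}
\label{l:types}
Every set $S\subseteq\mathbb Z_k$ satisfies $\Gamma(S)\le k-1.05$.
\end{lem}

\begin{proof}
We have $\Gamma(\emptyset)=0.66k\le k-1.05$, so assume that $S\ne\emptyset$.
The elements of $S$ cut $\mathbb Z_k$ into $|S|$ \emph{gaps}.
The \emph{length} of a gap is the distance from its initial element forward to the next element of $S$,
and the lengths add up to $k$.
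A gap of length $d$ adds $\lambda_0+\cdots+\lambda_{\min\{d-1,k-3\}}$ to $\sum_ib(S-i)$.
This amount is $0.45$ for $d=1$, $1.07$ for $d=2$, $d-1.1$ for $3\le d\le k-3$, and $k-2.8$ for $d\ge k-2$.

Up to rotation, there are four sets with a gap of length at least $k-2$.
Their contributions are as follows.
\[
\begin{array}{c|c|c|c|c}
S&\sum_ib(S-i)&\sum_ib'(S-i)&\sum_ic(S-i)&\Gamma(S)\\ \hline
\{0\}&k-2.8&0&2\cdot0.66+2\cdot0.2&k-1.08\\
\{0,1\}&k-2.35&0&2\cdot0.4+2\cdot0.2&k-1.15\\
\{-1,1\}&k-1.73&0.68&0&k-1.05\\
\{-1,0,1\}&k-1.9&0.85&0&k-1.05
\end{array}
\]

Suppose now that all gaps have length at most $k-3$.
Then $b'(S-i)=0$ for every $i$, and $c(S-i)=0$ for every $i\notin S$.
For $i\in S$, the charge $c(S-i)$ is at most $0.575$,
and it is at most $0.4$ if one of the two gaps meeting at $i$ has length~$1$.
To cover these charges, let each gap of length $1$ pay $0.2$ at each of its ends,
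and let every other gap pay $0.2875$ at each of its ends.
This suffices, and it overpays by at least $0.0875$ wherever a gap of length $1$ meets a longer gap.

Subtract from the length of each gap its payments and its share of $\sum_ib(S-i)$, and call the result its \emph{saving}.
The saving is $0.15$ for $d=1$, $0.355$ for $d=2$, and $0.525$ for $d\ge 3$.
In particular, it is at least $0.15d$ for $d\le 2$.
The difference $k-\Gamma(S)$ is the total saving plus the total overpayment, and we distinguish three cases.
\begin{itemize}
\item If no gap has length at least $3$, then the total saving is at least $0.15k\ge 1.05$.
\item If two or more gaps have length at least $3$, then the total saving is at least $2\cdot 0.525=1.05$.
\item If exactly one gap has length at least $3$, then the other gaps have total length at least $3$.
If one of them has length $1$, then an overpayment occurs, and $k-\Gamma(S)\ge 0.525+0.45+0.0875>1.05$.
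Otherwise, there are at least two gaps of length $2$, and $k-\Gamma(S)\ge 0.525+2\cdot 0.355>1.05$.\qedhere
\end{itemize}
\end{proof}

By~\eqref{e:final} and Lemma~\ref{l:types}, we have $\log\rho\le 0.286<\log(4/3)$,
which proves Theorem~\ref{t:main}.

\end{document}
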